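# Surface criticality beyond mean-field theory in the mixed-field Ising model with sign-inverted next-nearest-neighbor interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydberg atom arrays have been proposed as simulators of a square-lattice Ising model with a first-order quantum transition between antiferromagnetic and paramagnetic phases. Mean-field theory predicts that the order parameter heals over a logarithmically large distance from an edge near this transition. We establish the logarithmic law for the full quantum Hamiltonian at weak transverse field $\Gamma$, and we determine its amplitude exactly. If $\varepsilon$ is the distance from the transition in longitudinal field, the healing length is $(\sqrt2/\pi)\ln(\Gamma/\varepsilon)$ lattice spacings to leading order, independently of the spin-spin couplings. The proof applies to an arbitrarily long strip with one ordered side. For the narrowest admissible strips it covers $\Gamma^2/J\ll\varepsilon\ll\Gamma$ up to logarithmic factors, where $J$ is the scale of the couplings. We also prove that the mean-field healing length stays bounded in this region, so that the surface criticality found here is produced by quantum fluctuations.

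## I. Introduction

Arrays of Rydberg atoms now realize two-dimensional quantum Ising magnets with hundreds of spins [1,2], and local detunings allow one to prepare domain walls in them [3]. Nakamura, Kaneko, and Danshita [4] proposed a dressing scheme that gives the next-nearest-neighbor (NNN) interaction a sign opposite to the nearest-neighbor (NN) one. The resulting model has a first-order quantum transition between antiferromagnetic (AFM) and paramagnetic (PM) phases [5]. Using Ginzburg-Landau and lattice mean-field theories, they found that the healing length at an edge diverges logarithmically near this transition, as in classical surface-induced disorder [6]. They left the treatment of quantum fluctuations open.

Those fluctuations matter because the problem lies at its upper critical dimension [7]. Renormalization-group studies of continuum interface models predict that they change the amplitude of the logarithm [8,9], and this approach has been extended to quantum wetting [10]. For classical interfaces with continuous heights and strictly convex interactions, Velenik proved logarithmic upper and lower bounds with different constants [11]. Sharp results are known for the Gaussian free field above a wall [12,13]. On the quantum side, a diagonal Ising domain wall at weak transverse field maps to free fermions [14,15], and Prakash *et al.* recently classified the phases of such interfaces [16]. A nearby edge, however, imposes a constraint that is nonlocal in the fermions and removes their solvability. We are not aware of a previous derivation of the logarithmic law, with its amplitude, from a two-dimensional quantum spin Hamiltonian.

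In this paper, we give such a derivation for the model of Ref. [4]. The main step is an inequality showing that every low-energy state of the interface must stay far from the edge. An explicit trial state shows that this inequality is sharp. We control the corrections to the interface description uniformly in the length of the edge.

Section II introduces the model and its interface. Section III states and proves the result and compares it with mean-field theory. Section IV is a summary. The lattice spacing is unity, and $C$ and $c$ denote positive absolute constants.

## II. How an interface forms at the edge

We place spins on the sites $j=(x,y)$ with $0\le x\le W-1$, where $y$ is periodic with even period $L$. The edge is at $x=0$. To select an AFM bulk, we add a column $x=W$ frozen at $\sigma^z=(-1)^{x+y}$. The Hamiltonian is

$$
\hat H=J_1\sum_{\langle j,l\rangle}\sigma^z_j\sigma^z_l-J_2\sum_{\langle\langle j,l\rangle\rangle}\sigma^z_j\sigma^z_l-H\sum_j\sigma^z_j-H_{\rm s}\sum_{j:\,x=0}\sigma^z_j-\Gamma\sum_j\sigma^x_j, \tag{1}
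$$

where $J_1,J_2,\Gamma>0$ and $H_{\rm s}$ is an extra detuning of the edge column. We write $H=4J_1-\varepsilon$. The classical transition is at $\varepsilon=0$, and second-order perturbation theory shifts it only to $\varepsilon=J_1\Gamma^2/[8J_2(J_2+2J_1)]$.

Let $\hat H_0$ be Eq. (1) at $\Gamma=\varepsilon=0$, and let $n_j=(1-\sigma^z_j)/2$. Up to a constant,

$$
\hat H_0=4J_1\sum_{\langle j,l\rangle}n_jn_l+2J_2\sum_{\langle\langle j,l\rangle\rangle}|n_j-n_l|+2(H_{\rm s}+J_1-2J_2)\sum_{j:\,x=0}n_j . \tag{2}
$$

The NNN sum here includes bonds to an auxiliary column $x=-1$ with $n=0$. We assume that

$$
\Delta\equiv\min\{4J_2,\;2(H_{\rm s}+J_1-2J_2)\}>0. \tag{3}
$$

This says that the edge prefers the PM phase. It holds for a bare edge when $J_2<J_1/2$, and for $J_1=J_2$ when $H_{\rm s}>J_1$.

The NNN bonds between rows $y$ and $y+1$ form two zigzag lines running from $x=-1$ to $x=W$. On the sublattice with $x+y$ odd, the zigzag starts at $n=0$ and ends at $n=1$, so it has an odd number of broken bonds. On the even sublattice the number is even. Hence the ground states of $\hat H_0$ are the configurations with an empty even sublattice, an empty edge column, and one broken bond on each odd zigzag. All other configurations lie higher by at least $\Delta$.

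In a ground state, let $h_y+1$ be the position of the first occupied site of row $y$, continuing the frozen pattern beyond $x=W$. The ground states then correspond to the paths

$$
|h_{y+1}-h_y|=1,\qquad h_y\equiv y \pmod 2,\qquad 0\le h_y\le W. \tag{4}
$$

The PM phase lies between the edge and the path. Let $P$ project onto these states, and let $b_y^\dagger$ raise $h_y$ by two whenever the result is again a path. Then

$$
P\hat HP=Le_0+\Gamma K+\varepsilon\sum_yh_y,\qquad K=-\sum_y(b_y+b_y^\dagger), \tag{5}
$$

where $e_0$ does not depend on $L$.

We will also need the bound

$$
\Big\|(1-P)\sum_j\sigma_j^xP\Big\|^2\le 2LW. \tag{6}
$$

Each path has at most $LW$ neighbors under one spin flip. Conversely, any other configuration neighbors at most two paths. Indeed, the flip must either empty a given edge site or act between two broken bonds of a given zigzag that has at most three. The Schur test now gives Eq. (6).

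## III. Surface criticality at weak transverse field

We define the order parameter in the ground state of Eq. (1), and its healing length, by

$$
\phi(x)=\frac1L\sum_y(-1)^{x+y}\langle\sigma^z_{x,y}\rangle,\qquad \ell=\sum_{x=0}^{W-1}[1-\phi(x)].
$$

We also set

$$
\Lambda=\ln\frac{\Gamma}{\varepsilon},\qquad g=\frac{2}{\pi^2},\qquad X=\sqrt g\,\Lambda .
$$

**Theorem.** *There are absolute constants $c,C>0$ with the following property. Suppose that Eq. (3) holds, that $W\ge\Lambda$, and that*

$$
\frac{W^2\Gamma^2}{c\,\Delta}\le\varepsilon\le c\,\Gamma. \tag{7}
$$

*Then, for all sufficiently large even $L$,*

$$
\sum_{x=0}^{W-1}\big|\phi(x)-\Theta(x-X)\big|\le C\Lambda^{2/3}, \tag{8}
$$

*where $\Theta$ is the unit step function. In particular,*

$$
\ell=\frac{\sqrt2}{\pi}\ln\frac{\Gamma}{\varepsilon}+O(\Lambda^{2/3}). \tag{9}
$$

Since the profile is a step on the scale $\Lambda$, the leading term also gives the position at which the order recovers. The amplitude has a heuristic interpretation familiar from classical wetting [8,9]. The height variance of a free interface grows as $g\ln r$ with the scale $r$. Its deepest excursion in an $r\times r$ patch of space and imaginary time is then about $2\sqrt g\ln r$, and the field cuts off the fluctuations at $r\sim(\Gamma/\varepsilon)^{1/2}$. The proof does not assume that the interface is Gaussian.

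The theorem has limitations. It does not cover the vicinity of the tricritical point, or the final approach to the transition at fixed $\Gamma$, where $\varepsilon\lesssim\Gamma^2/\Delta$. The healing length becomes arbitrarily large within Eq. (7) only as $\Gamma/\Delta\to0$. The constants are not optimized.

The lower bound on $\ell$ extends to every larger width, including the semi-infinite limit. To see this, flip the odd sublattice. The imaginary-time path integral of Eq. (1) becomes a classical ferromagnet, and the FKG inequality [17] shows that $\phi(x)$ can only decrease when the frozen column is moved away. We do not prove the upper bound for widths beyond Eq. (7).

From here on we set $\Gamma=1$ and take $\varepsilon$ small. For a family of operators $O_y$ we write

$$
\mathbb E\,O=\frac1L\sum_y\langle O_y\rangle,\qquad \|O\|_\psi=(\mathbb E\,O^\dagger O)^{1/2}.
$$

### A. Energy cost of approaching the edge

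**Proposition 1.** *Let $L\ge1/\varepsilon$, and let $\psi$ be a real normalized wave function on paths with $h_y\ge0$. Put $\eta=\langle K\rangle/L+2/\pi+4\varepsilon$. Then $\eta\ge\varepsilon$ and*

$$
\mathbb E\,(X-h)_+\le C\Lambda^{2/3}+\frac{\eta}{2\varepsilon}. \tag{10}
$$

The proof shows that low energy forces an approximate Gaussian integration-by-parts formula at every length scale. We then integrate this formula over scales.

#### 1. Fermion representation

We first measure $h_0$. This gives a mixture of real states with the same height distribution, and expectation values below refer to this mixture. At fixed $h_0$, a path is a configuration of $L/2$ fermions with $h_{y+1}-h_y=2c_y^\dagger c_y-1$, and $b_y^\dagger=c_{y-1}^\dagger c_y$ for $y\ne0$ [15]. The wall now only restricts the support of the state.

We redefine $b_0^\dagger=c_{L-1}^\dagger c_0$. The measurement and the redefinition together change $\langle K\rangle$ by at most 2, and $K$ becomes $-\sum_k2\cos k\,c_k^\dagger c_k$ with $k\in2\pi\mathbb Z/L$. Let $\nu_k=c_k^\dagger c_k$ for $\cos k\le0$, and let $\nu_k=c_kc_k^\dagger$ otherwise. Since $\sum_{\cos k>0}2\cos k\le2L/\pi+1$, we obtain

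$$
\frac1L\sum_k2|\cos k|\langle\nu_k\rangle\le\eta-\varepsilon. \tag{11}
$$

In particular, $\eta\ge\varepsilon$. The Fourier transforms $O_q=\sum_ye^{-iqy}O_y$, with $|q|\le\pi$, are

$$
\begin{aligned}
h_q&=\frac{-ie^{-iq/2}}{\sin(q/2)}\sum_kc_{k-q}^\dagger c_k\qquad(q\neq0),\\
(b^\dagger-b)_q&=2ie^{-iq/2}\sum_k\sin(k-q/2)\,c_{k-q}^\dagger c_k,\\
(b^\dagger+b)_q&=2e^{-iq/2}\sum_k\cos(k-q/2)\,c_{k-q}^\dagger c_k.
\end{aligned} \tag{12}
$$

#### 2. Bounds on bilinear operators

Let $16\le r\le\sqrt L$. For a function $\alpha(q)$ supported in $|q|\le2/r$, write $a(y)=L^{-1}\sum_qe^{iqy}\alpha(q)$ for its kernel. For a set $I$ of momenta, consider

$$
B_y=\frac1L\sum_qe^{iqy}\alpha(q)\sum_{k\in I}\beta(k)\,c_{k-q}^\dagger c_k=\sum_la(y-l)f_l'^{\,\dagger}f_l .
$$

Here $f_l=L^{-1/2}\sum_{k\in I}e^{ikl}\beta(k)c_k$ and $f_l'=L^{-1/2}\sum_{k\in I'}e^{ikl}c_k$, where $I'$ contains every momentum $k-q$ that occurs.

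Suppose that $|I|,|I'|\le\vartheta L$, and put $\mathcal N=\|a\|_1\max_I|\beta|$. Then the following bounds hold.

(i) $\|B_y\|\le\vartheta\mathcal N$.

(ii) If $\cos k\le-c\vartheta$ on $I$, then $\|B\|_\psi\le C\mathcal N\sqrt\eta$.

(iii) If $\cos k\ge c\vartheta$ on $I'$, then $\big\|B-\alpha(0)L^{-1}\sum_{k\in I}\beta(k)\big\|_\psi\le C\mathcal N\sqrt\eta$.

Bound (i) follows from $\|f_l'\|\le\sqrt\vartheta$ and $\|f_l\|\le\sqrt\vartheta\max_I|\beta|$. For (ii), Young's inequality gives $\|B\|_\psi\le\|a\|_1\sqrt\vartheta\,\|f\|_\psi$, while Eq. (11) gives $\|f\|_\psi^2\le C\max_I|\beta|^2\eta/\vartheta$. For (iii), we anticommute $f_l'^{\,\dagger}$ with $f_l$ and apply the same argument to holes.

Let $I_F$ be the set of momenta within $8/r$ of the Fermi points $\pm\pi/2$. Its complement splits into $O(\ln r)$ dyadic shells, each of which satisfies (ii) or (iii). When $I$ is this complement, we therefore have

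$$
\Big\|B-\frac{\alpha(0)}L\sum_{k\notin I_F,\ \cos k>0}\beta(k)\Big\|_\psi\le C\mathcal N\sqrt\eta\,\ln r. \tag{13}
$$

We will repeatedly use an elementary fact. A smooth, compactly supported function of $rq$ has a kernel bounded by $Cr^{-1}(1+|y|/r)^{-2}$.

#### 3. Approximate Gaussian integration by parts

Fix two smooth even functions. The first, $\zeta(u)$, equals 1 for $|u|\le1/2$, vanishes for $|u|\ge1$, and is nonincreasing for $u>0$. The second, $\zeta_+(u)$, is supported in $|u|\le1/2$, satisfies $\zeta_+(0)=1$, and has a nonnegative Fourier transform.

For $16\le r_0\le r\le\sqrt L$, we define the smoothed height

$$
S_y=\sum_lG(y-l)h_l,\qquad G_q=\zeta(rq)\,\zeta_+(r_0q).
$$

At $r=r_0$ we have $G_q=\zeta_+(r_0q)$. Poisson summation then gives $G\ge0$, so that $S_y\ge0$ in our state.

The derivative $\dot S=r\partial_rS$ has the multiplier $m_q=rq\,\zeta'(rq)\zeta_+(r_0q)$, which is supported in $1/(2r)\le|q|\le1/r$. Let $w$ be the kernel of $w_q=-m_q/(2|\sin(q/2)|)$. These kernels obey $|G|\le C/r$, $\|G\|_1\le C$, and $\|w\|_1\le Cr$. We introduce

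$$
A_y=\dot S_y+\sum_lw(y-l)(b_l^\dagger-b_l),\qquad M_y=\sum_l(wG)(y-l)\,(b_l^\dagger+b_l).
$$

The operator $A_y$ is a lattice version of a boson annihilation operator of the Luttinger model [18]. By Eq. (12),

$$
A_y=\frac1L\sum_qe^{iq(y-1/2)}\frac{-im_q}{\sin(q/2)}\sum_k\big[1+\operatorname{sgn}(q)\sin(k-q/2)\big]c_{k-q}^\dagger c_k .
$$

Consider the terms with $q>0$; those with $q<0$ are their mirror images. Expanding the sine gives finitely many operators of the form $B_y$, with $\alpha(0)=0$ and $\mathcal N\le Cr$. There are three ranges of $k$.

- Outside $I_F$, Eq. (13) applies.
- In the part of $I_F$ near $-\pi/2$, the square bracket equals $(1+\sin k)+\sin k\,[\cos(q/2)-1]-\cos k\sin(q/2)$. Each of these terms has $\mathcal N\le C$, so (i) bounds its norm by $C/r$.
- In the part near $+\pi/2$, either $k\ge\pi/2+1/(4r)$ or $k-q\le\pi/2-1/(4r)$. Thus (ii) or (iii) applies with $\vartheta=C/r$.

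Consequently $A=A'+A''$, where $A'$ is a one-body operator and

$$
\|A_y'\|\le C/r,\qquad\|A''\|_\psi\le Cr\sqrt\eta\,\ln r. \tag{14}
$$

For $M$, the multiplier of $wG$ is supported in $|q|\le2/r$, and $\|wG\|_1\le C$. We use (i) inside $I_F$ and Eq. (13) outside. The constant subtracted in Eq. (13) is

$$
\Big[\frac2\pi+O(1/r)\Big]\frac1L\sum_qw_qG_q=\frac{g_r}2+O(1/r),
$$

where we have replaced the sum by an integral, using $L\ge r^2$, and

$$
g_r=g\int_0^\infty[-2\zeta(u)\zeta'(u)]\,\zeta_+(ur_0/r)^2\,du .
$$

Note that $0\le g_r\le g$ and $g_r\ge g(1-Cr_0^2/r^2)$. Hence $M-g_r/2=M'+M''$, where $M'$ is a one-body operator plus a constant, and $M'$ and $M''$ also satisfy the bounds in Eq. (14).

Moving one fermion changes every $h_l$ by at most 2, so it changes $S_y$ by at most a constant $C_0$. For a smooth real function $F$, define

$$
F_*(s)=\sup_{|s'-s|\le C_0+2}\big(|F|+|F'|+|F''|\big)(s').
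$$

Splitting the state according to unit intervals of $S_y$ gives $|\langle F(S_y)A_y'\rangle|\le C\|A_y'\|\langle F_*(S_y)\rangle$. The same bound holds for $\langle F'(S_y)M_y'\rangle$.

Next let $l\ne0$, and let $h^+$ be $h$ with $h_l$ raised by two. Since the wave function is real,

$$
\langle F(S_y)(b_l^\dagger-b_l)\rangle=\sum_h\psi(h)\psi(h^+)\big[F(S_y(h^+))-F(S_y(h))\big]
$$

in each component of the mixture. We have $S_y(h^+)=S_y(h)+2G(y-l)$, so Taylor's theorem gives

$$
\langle F(S_y)(b_l^\dagger-b_l)\rangle=G(y-l)\langle F'(S_y)(b_l^\dagger+b_l)\rangle+O(r^{-2})\langle F_*(S_y)\rangle .
$$

We multiply by $w(y-l)$, sum over $l$, and average over $y$. The exceptional term $l=0$ contributes at most $C(r/L)\sup F_*$. The resulting relation is $\mathbb E[F\dot S]=\mathbb E[FA]-\mathbb E[F'M]$ up to these errors. Applying the Cauchy-Schwarz inequality to $A''$ and $M''$, we arrive at

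$$
\Big|\mathbb E[F(S)\dot S]+\frac{g_r}2\,\mathbb EF'(S)\Big|\le C\Big[\frac{\mathbb EF_*(S)}r+r\ln r\sqrt{\eta\,\mathbb EF_*(S)^2}+\frac rL\sup F_*\Big]. \tag{15}
$$

This is an approximate form of Stein's Gaussian identity [19]. It holds for every low-energy state. Its errors are weighted by the test function, so it remains useful for rare events.

#### 4. Integration over length scales

We use a traveling test function, in the spirit of the front propagation method for branching Brownian motion [20]. Put $\mu=\Lambda^{1/3}$, and choose a smooth function $V$ with

$$
V(s)=0\ \ (s\le0),\quad 0\le V'\le\mu,\quad 0\le V''\le1/\mu,\quad |V'''|\le1,\quad V(3\mu^2)\ge\Lambda .
$$

For example, $\mu V''$ can be a smoothed indicator of $[0,\mu^2]$. Let $\chi=e^{-V}$. For $F=\chi'$ we have $F_*\le e^{C_1\mu}\chi$ with an absolute constant $C_1\geq1$. We set $r_0=e^{2C_1\mu}$ and define

$$
p(r)=\mathbb E\,\chi(S-t_r),\qquad t_r=-3\mu^2+\int_{r_0}^r2\sqrt{g_{r'}}\,\frac{dr'}{r'} .
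$$

Since $S\ge0$ at $r=r_0$, we have $p(r_0)\le\varepsilon$. This is where the wall enters.

For $r\le\varepsilon^{-1/2}$, we apply Eq. (15) to $F(s)=\chi'(s-t_r)$. Using $\chi^2\le\chi$ and $1/L\le\eta$, we find

$$
r\frac{dp}{dr}\le\mathbb E\Big[\Big(2\sqrt{g_r}\,V'-\frac{g_r}2V'^2+\frac{g_r}2V''\Big)\chi\Big]+\frac C\mu p+e^{C\mu}r^2\eta .
$$

The first two terms in parentheses sum to at most 2, and the third is at most $C/\mu$. Gronwall's inequality then gives

$$
p(r)\le e^{C_2\mu^2}r^2\eta \tag{16}
$$

with an absolute constant $C_2\ge1$. We stop at $r=R\equiv\varepsilon^{-1/2}e^{-C_2\mu^2}$. At this scale,

$$
0\le X-t_R\le C\mu^2,\qquad \operatorname{Prob}(S\le t_R)\le p(R)\le\frac\eta\varepsilon\,e^{-C_2\mu^2}. \tag{17}
$$

It remains to compare $S$ at scale $R$ with $h$. Parseval's identity gives

$$
\mathbb E(h-S)^2=L^{-2}\sum_q|1-G_q|^2\langle|h_q|^2\rangle .
$$

By Eq. (12), bound (i), and Eq. (13), a smooth shell $|q|\sim1/r$ contributes at most $C(1+r^2\eta\ln^2r)$. The range $1/(2R)\le|q|\le c$ is covered by $O(\Lambda)$ such shells. For the remaining $q$ we have $|1-G_q|\le C|q|$, so they contribute $O(1)$ because $|h_{y+1}-h_y|=1$. Hence

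$$
\mathbb E|h-S|\le C\sqrt\Lambda\,(1+\Lambda^2R^2\eta). \tag{18}
$$

Finally, $h\ge0$ implies

$$
(X-h)_+\le(X-t_R)+|h-S|+X\,\mathbf 1\{S\le t_R\}.
$$

In Eqs. (17) and (18), every term containing $\eta/\varepsilon$ carries a factor at most $e^{-C_2\mu^2}$, which dominates any power of $\Lambda$. This proves Eq. (10). ∎

### B. A trial state that attains the bound

**Proposition 2.** *For $W\ge\Lambda$ and all sufficiently large even $L$, there is a state on the paths (4) with*

$$
\langle K\rangle/L\le-2/\pi+C\varepsilon,\qquad\mathbb E\,h\le X+\ln\Lambda+C .
$$

We first construct a state without walls whose height has small tails. We then clip it to the strip.

Let $t$ be the smallest even integer above $X+\ln\Lambda$, and fix $h_0=t$. Put the fermions in the ground state of the open Su-Schrieffer-Heeger chain [21] with hoppings $1\pm\delta$ and strong bonds at both ends, where $\delta=\sqrt{\varepsilon/\Lambda}$. Particle-hole symmetry gives $\langle h_y\rangle=t$.

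The one-body energies have modulus at least $2\delta$ for every $L$. The projector $\Pi$ onto occupied orbitals therefore decays exponentially, uniformly in $L$, and converges away from the ends to that of the infinite chain. In the two-site unit cell, the limit is

$$
\Pi(k)=\frac12\begin{pmatrix}1&U\\U^*&1\end{pmatrix},\qquad U(k)=\Big(\frac{1+ze^{ik}}{1+ze^{-ik}}\Big)^{1/2},\qquad z=\frac{1-\delta}{1+\delta}.
$$

The kinetic energy per row tends to

$$
-\int_{-\pi}^\pi\frac{dk}{2\pi}\frac{\cos^2(k/2)}{\sqrt{\cos^2(k/2)+\delta^2\sin^2(k/2)}}=-\frac2\pi+O\Big(\delta^2\ln\frac1\delta\Big)=-\frac2\pi+O(\varepsilon). \tag{19}
$$

For even $y$, let $T$ be the block of $\Pi$ that connects the sites $l<y$ with the sites $l\ge y$. The restriction of $\Pi$ to $l<y$ has eigenvalues $p_i$ that are symmetric under $p\to1-p$, and $TT^\dagger$ has eigenvalues $p_i(1-p_i)$. Thus

$$
\langle e^{\lambda(h_y-t)}\rangle=\prod_i\big[p_ie^\lambda+(1-p_i)e^{-\lambda}\big]=\det\big(1+4\sinh^2\!\lambda\;TT^\dagger\big)^{1/2}. \tag{20}
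$$

We take $\lambda=\pm2/\sqrt g=\pm\sqrt2\,\pi$. The spectrum in question is known exactly [22], but the estimate we need has a short direct proof.

In the infinite chain, $2T$ is, up to signs, the direct sum of two Hankel matrices $Y_\pm$ formed from the Fourier coefficients of $U$. Contracting the Fourier integrals onto the branch cut gives

$$
(Y_\pm)_{ij}=\frac1\pi\int_0^zv^{i+j}\,\omega(v)^{\pm1}dv,\qquad\omega(v)=\sqrt{\frac{v(1-zv)}{z-v}},\qquad i,j\ge0 .
$$

Let $Y_0$ be the same matrix with $\omega=1$. Writing $\omega^2=v(1+\rho)$ with $\rho=(1-z)(1+v)/(z-v)$, we have

$$
|\omega^{\pm1}-1|\le v^{-1/2}-1+\min(\rho,\sqrt\rho).
$$

The trace norms therefore satisfy

$$
\|Y_\pm-Y_0\|_1\le\frac1\pi\int_0^z\frac{|\omega^{\pm1}-1|}{1-v^2}\,dv\le C
$$

uniformly in $z$. For the terms containing $\rho$, this is seen by substituting $s=(z-v)/(1-z)$, for which $\rho\le2/s$.

The nonzero spectrum of $Y_0$ is that of the kernel $1/[\pi(1-vv')]$ on $(0,z)$. The substitution $v=\tanh s$ turns this into a convolution $\mathcal C$ with kernel $1/(\pi\cosh s)$, restricted to an interval of length $s_0=\frac12\ln(1/\delta)$. The symbol of $\mathcal C$ is $\operatorname{sech}(\pi k/2)$.

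Let $f(u)=\ln(1+u^2\sinh^2\lambda)$, whose first two derivatives are bounded. We use an argument of Laptev and Safarov [23]. In an eigenvector of the restricted operator, the spectral measure of $\mathcal C$ has mean equal to the eigenvalue. The variances of these measures sum to at most $\int|s|(\pi\cosh s)^{-2}ds<\infty$. Taylor's theorem and the trace-norm bound then give

$$
\operatorname{Tr}f(Y_\pm)=\frac{s_0}{2\pi}\int f\big(\operatorname{sech}(\pi k/2)\big)\,dk+O(1)=\frac{\lambda^2}{\pi^2}\ln\frac1\delta+O(1).
$$

The last step uses $\int\ln[\cosh(u+\lambda)\cosh(u-\lambda)/\cosh^2u]\,du=2\lambda^2$, which follows by differentiating twice in $\lambda$.

Equation (20) is thus at most $C\delta^{-2}$ for all but $o(L)$ even rows. The same bound holds for odd rows because neighboring heights differ by one. Since $e^{-|\lambda|X}=\varepsilon^2$ and $W\ge2t$, Markov's inequality gives

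$$
\operatorname{Prob}(h_y\le1\text{ or }h_y\ge W-1)\le C\varepsilon,\qquad\langle(1-h_y)_+\rangle\le C\varepsilon \tag{21}
$$

for all but $o(L)$ rows.

We now map each path $h$ to the path $\tilde h$ obtained by clipping it between the lowest and highest paths allowed by Eq. (4). The trial state is

$$
\tilde\psi(\tilde h)=\Big(\sum_{h\mapsto\tilde h}|\psi(h)|^2\Big)^{1/2}.
$$

A flip at $y$ whose initial and final heights both lie in $[0,W]$ maps to the same flip of $\tilde h$. By the Cauchy-Schwarz inequality, clipping cannot raise the kinetic energy of these flips. The other flips at $y$ contribute in modulus at most the probability in Eq. (21). Moreover, $\tilde h_y\le h_y+(1-h_y)_+$, and the exceptional rows contribute $o(1)$ per row. Together with Eq. (19), this proves Proposition 2. ∎

### C. From the interface to the spin model

Consider the configuration with all spins up for $x<X$ and the AFM pattern for $x\ge X$. Let $D$ be twice the number of spins that differ from it. The left side of Eq. (8) is at most $\langle D\rangle/L$. On paths,

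$$
D\le\sum_y|h_y-X|+2L .
$$

Let $E(L)$ and $E'(L)$ be the ground-state energies of $\hat H$ and $\hat H'=\hat H-\varepsilon D/2$. The variational principle gives

$$
\tfrac12\varepsilon\langle D\rangle\le E(L)-E'(L). \tag{22}
$$

By Eq. (5) and Proposition 2,

$$
E(L)/L\le e_0-2/\pi+\varepsilon(X+\ln\Lambda+C). \tag{23}
$$

We cannot bound $E'(L)$ directly by degenerate perturbation theory, because the perturbation grows with $L$. We therefore reduce the length first.

Put $N_0=\lceil W/\varepsilon\rceil$, and choose rows whose spacings lie between $N_0$ and $2N_0$. Removing the transverse field on these rows changes the energy by at most $\varepsilon L$. Their spins are then conserved. The Hamiltonian splits into independent segments, with the terms inside a chosen row shared equally between its two segments.

A segment of length $N$ and its mirror image form a cylinder with $2N$ rows. The product of their ground states is a trial state for $\hat H'$ on that cylinder, so the segment energy is at least $E'(2N)/2$. Hence

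$$
\frac{E'(L)}L\ge\min_{N_0\le N\le2N_0}\frac{E'(2N)}{2N}-\varepsilon. \tag{24}
$$

Such a cylinder has $2NW\le8W^2/\varepsilon$ spins. By Eq. (7), the perturbation $\hat H_1=\hat H'-\hat H_0$ has norm at most $\Delta/4$. Let $E_P$ be the lowest eigenvalue of $\hat H'$ restricted to paths, and let $\kappa=\|(1-P)\hat H_1P\|$. A normalized state whose component outside the path subspace has norm $u$ has energy at least

$$
E_P+\tfrac12\Delta u^2-2\kappa u\ge E_P-2\kappa^2/\Delta .
$$

By Eqs. (6) and (7), this correction is at most $4W/\Delta\le\varepsilon$ per row.

Finally, we apply Proposition 1 to the real ground state associated with $E_P$. Since $h-\frac12|h-X|\ge X-\frac32(X-h)_+$,

$$
\frac{E_P}{2N}\ge e_0-\frac2\pi+\eta+\varepsilon X-\frac32\varepsilon\Big(C\Lambda^{2/3}+\frac\eta{2\varepsilon}\Big)-C\varepsilon .
$$

The net coefficient of $\eta$ is positive, so

$$
E'(L)/L\ge e_0-2/\pi+\varepsilon(X-C\Lambda^{2/3}).
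$$

Combining this with Eqs. (22) and (23) gives $\langle D\rangle\le CL\Lambda^{2/3}$, which proves the theorem. ∎

### D. Comparison between the exact and mean-field results

The mean-field theory of Ref. [4] uses products of single-spin states. In the region considered here, it misses the logarithm entirely.

**Proposition 3.** *Under the hypotheses of the theorem, every product state of minimal energy has $\ell\le C$.*

Write $p_i=\langle n_i\rangle$ along a zigzag, with $i$ increasing away from the edge, and let $Z=\sum_ip_i(1-p_{i+1})$. By Eq. (2), the expectation of $\hat H_0$ exceeds its minimum by at least $4J_2\sum Z$, summed over zigzags. Each spin lies on two zigzags, and $\langle\sigma_i^x\rangle\le2\sqrt{p_i(1-p_i)}$. We claim that

$$
\sum_i\sqrt{p_i(1-p_i)}\le\tfrac12\,\mathbf 1\{\text{odd zigzag}\}+2J_2Z+CW/J_2. \tag{25}
$$

If $p_i>1/2\ge p_{i+1}$ for some $i$, then $Z\ge1/4$, and the claim follows from $W\le J_2$. Otherwise the sequence crosses $1/2$ once on an odd zigzag and never on an even one. Put $\theta_i=\min(p_i,1-p_i)$.

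Each site not adjacent to the crossing has its own term in $Z$ of size at least $\theta_i/2$, and $\sqrt{\theta_i}\le J_2\theta_i+1/(4J_2)$. The two sites at the crossing, with $\theta\ge\theta'$, give the remaining term $\theta\theta'$. If $\theta<1/16$, they contribute at most $1/2$ together. If $\theta\ge1/16$, the first contributes at most $1/2$, and $\sqrt{\theta'}\le2J_2\theta\theta'+2/J_2$. This proves Eq. (25).

We also have

$$
\sum_j\langle\sigma_j^z\rangle=L\ell-4\sum_{j\text{ even}}p_j\ge L\ell-2W\sum Z,
$$

where the sum over $j$ runs over the even sublattice. Since $\varepsilon W\le J_2$ and $W/J_2\le C\varepsilon$, every product state has energy per row at least $e_0-\frac12+\varepsilon\ell-C\varepsilon$.

On the other hand, take $h_y=1$ on odd rows and an equal superposition of $h_y=0$ and $2$ on even rows. This is a product state with energy per row $e_0-\frac12+\varepsilon$. Comparing the two energies gives $\ell\le C$. ∎

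A product state gains at most $\Gamma/2$ per row from the motion of the interface, to leading order, and it can do so right at the edge. The true ground state gains $2\Gamma/\pi$. By Proposition 1, that gain requires room for fluctuations on all length scales. Proposition 3 does not contradict the mean-field divergence of Ref. [4], which concerns the limit in which the transition is approached at fixed couplings.

## IV. Summary

We have studied surface criticality in the mixed-field Ising model with sign-inverted NNN interaction without a mean-field or continuum approximation. In the weak-field region (7), we have proved that the order parameter recovers at a distance $(\sqrt2/\pi)\ln(\Gamma/\varepsilon)+O([\ln(\Gamma/\varepsilon)]^{2/3})$ from an edge that favors the PM phase. The amplitude is independent of $J_1$, $J_2$, and the edge detuning. We have also shown that the mean-field healing length is bounded in the same region, so the logarithm comes from the zero-point motion of the interface.

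The last stage of the approach to the transition at fixed $\Gamma$ remains open. There, interactions of order $\Gamma^2/\Delta$ between the fermions can no longer be neglected. We expect, but have not proved, that they replace $\sqrt2/\pi$ by $\sqrt{2K_{\rm L}}/\pi$, where $K_{\rm L}$ is the Luttinger parameter of the interface.
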